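\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\1}{\mathbbm 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\si}{\mathsf i}
\newcommand{\sm}{\mathsf m}
\newcommand{\fro}{\mathrm{fro}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Finite alphabet signaling over a multiple antenna doubly selective
channel: the exact mutual information and optimal detection in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
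\maketitle

\begin{abstract}
Let independent symbols from a finite constellation be sent over a multiple
antenna Rayleigh channel with delay spread $L$ and an arbitrary Doppler
spectrum. The optimal receiver runs on a trellis whose size is exponential in
$L$. In this paper, it is shown that this cost is unnecessary when $L$ is large.
On zero-padded blocks, a bounded number of iterations of a simple equalizer
recovers the posterior laws of the symbols, and hence the optimal error rate, to
any prescribed accuracy. This holds at all but countably many signal to noise
ratios. It is also shown, at every signal to noise ratio, that the mutual
information per transmit antenna converges to an explicit functional of the
constellation and of the Integrated Density of States of the channel operator.
The numbers of antennas may be fixed or may grow with $L$. Both results come
from the fact that multipath propagation is by itself a form of spatial
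coupling.
\end{abstract}

\section{Introduction and problem statement}

Since the work of Telatar~\cite{tel}, the performance of a multiple antenna link
has been measured by the expectation of a log-determinant. Hachem, Moustakas and
Pastur~\cite{hmp} developed this description for channels with both multipath
and Doppler spread. They treated the channel as an ergodic operator, wrote the
mutual information in terms of its Integrated Density of States (IDS), and found
the limit for large antenna arrays.

These results concern Gaussian inputs, whereas transmitters use finite
constellations. Two classical questions then arise, already for one antenna and
a time invariant channel. The first is the value of the mutual information. It
has been studied through bounds, approximations and
simulation~\cite{sl,cs,arnold}. The second is the cost of optimal detection. The
Viterbi and BCJR algorithms~\cite{forney,bcjr} are optimal but exponential in the
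channel memory, so long channels are equalized by linear, decision feedback or
iterative methods. We answer both questions for channels with many paths.

With $T$ transmit and $N$ receive antennas, the signal received at time $k$ is
\begin{equation}\label{model}
Y(k)=\sum_{\ell=0}^L H(k,k-\ell)X(k-\ell)+Z(k).
\end{equation}
The entries of the vectors $X(k)\in\cX^T$ are independent with a common law on a
finite set $\cX\subset\CC$, and the $Z(k)\sim\mathcal{CN}(0,I_N)$ are
independent. The band operator $H=[H(k,k')]$ follows the centered Gaussian model
of~\cite{hmp} and is known to the receiver. The processes $X$, $Z$ and $H$ are
mutually independent.

Let $\mu$ be the limit as $L\to\infty$ of the measure defined by the IDS of
$H^*H$. Let $\si(s)$ be the mutual information of the constellation on the scalar
Gaussian channel with Signal to Noise Ratio (SNR) $s$. We prove that the mutual
information per transmitted symbol converges to
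\begin{equation}\label{formula}
\cI=\min_{0\le a\le1}\ \sup_{s\ge0}\ \Bigl\{\si(s)+\int\log(1+a\lambda)\,
\mu(d\lambda)-\log(1+as)\Bigr\}.
\end{equation}
Suppose next that the data are sent in blocks of $KL$ vectors separated by $L$
zeros, where $K$ is a large constant. We prove that an expectation propagation
(EP) equalizer, which costs $O(L^2T^2)$ operations per symbol, reproduces the
output of the BCJR algorithm, whose trellis has $|\cX|^{LT}$ states. Each symbol
is in effect received through a scalar Gaussian channel whose SNR is the optimal
$s$ in~\eqref{formula}.

The mechanism is as follows. The symbols next to a guard interval suffer less
interference than the others and are estimated better. Their interference can
then be partly removed from the next symbols, and a front moves through the
block. We show that this front cannot stop before the whole block has reached
the \emph{global} minimum in~\eqref{formula}. The resulting upper bounds on the
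estimation errors can be integrated in two ways, which give matching upper and
lower bounds on the mutual information. No receiver can therefore do better.

Expression~\eqref{formula} is a form of the replica prediction for matrices with
independent entries~\cite{tanaka,gv} or with Haar distributed singular
vectors~\cite{tuk,tcvs}. The prediction was proved for Gaussian
matrices~\cite{rp,bmdk}, for certain products of matrices~\cite{bmmk}, and for
rotationally invariant matrices under a high temperature condition~\cite{lfsw}.
These proofs use the randomness of a full matrix. In~\eqref{model}, the operator
$H$ may be an infinite Toeplitz matrix built from only $L+1$ random numbers.

The equalizer is a version with position dependent variances of EP, also known
as orthogonal or vector approximate message passing~\cite{ow,mp,rsf}.
See~\cite{sahin} for its use in equalization. Its error is described by a
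deterministic recursion, called state evolution, for rotationally invariant
matrices~\cite{rsf} and for several classes of delocalized
matrices~\cite{dls,wzf,gjkp}. Random precoding has been proposed to bring a
multipath channel into such a class~\cite{rm}. For a rotationally invariant
matrix the recursion stops at the first critical point that it meets, which can
be far from optimal. Spatial coupling removes this obstacle~\cite{kru,djm,ttk},
and the closest result to ours is that of Takeuchi~\cite{takeuchi} for coupled
chains of independent rotationally invariant matrices. In these works the
coupling is designed. The same is true of~\cite{nguyen}, where a coupled code is
used on a channel with memory. Here there is no code and no precoder, and the
coupling is supplied by the channel.

Our proof borrows the shift argument of Yedla, Jian, Nguyen and
Pfister~\cite{yjnp}, and the idea of using a coupled system to compute a mutual
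information~\cite{gmu,bmdk}. For state evolution we give a direct argument in
Wiener chaos. It is related to the tree expansions of~\cite{jp,gjkp}, to the
contraction criterion of~\cite{np} and to the norm bounds of~\cite{ms}. It only
requires the off-diagonal entries of a resolvent to tend to zero, at any rate.

Section~\ref{results} contains the assumptions and the results, and
Section~\ref{examples} gives examples. The channel operator is studied in
Section~\ref{operator}. The theorems are proved in Sections~\ref{prf-sat}
and~\ref{prf-main}.

\section{Assumptions and the results}\label{results}

We consider a sequence of channels indexed by $L$. The quantities $N$, $T$, $\phi$
and $\gamma$ may all depend on $L$. Given $\rho>0$, let
\[
H(k,k-\ell)=\sqrt{\rho/N}\,\phi(\ell)\,W_\ell(k),\qquad 0\le\ell\le L,\qquad
\sum_{\ell}\phi(\ell)^2=1,
\]
the other blocks being zero. The entries of the $N\times T$ matrices $W_\ell(k)$
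form a centered circular Gaussian family with
\[
\EE\bigl[W_{\ell,pq}(k)\bar W_{\ell',p'q'}(k')\bigr]
=\delta_{\ell\ell'}\delta_{pp'}\delta_{qq'}\,\gamma(k-k'),\qquad\gamma(0)=1.
\]
Thus $\phi^2$ is the power delay profile, $\gamma$ is the Doppler correlation,
and $\rho$ is the energy received per symbol. Let $\omega_L(h)$ be the largest
sum of $\phi(\ell)^2$ over $h$ consecutive integers. We assume the following.
\begin{enumerate}
\item\label{a-ratio} $c^{-1}\le N/T\le c$ for a constant $c\ge1$.
\item\label{a-rich} $\lim_{\varepsilon\downarrow0}\limsup_{L\to\infty}
\omega_L(\lceil\varepsilon L\rceil)=0$.
\item\label{a-input} The law $p$ of a symbol has finite support $\cX$ and unit
energy, and is invariant under a rotation whose angle is not a multiple of $\pi$.
\item\label{a-ids} The measures $\mu_L$ of Proposition~\ref{ids} converge weakly
to a measure $\mu$.
\end{enumerate}
Assumption~\ref{a-rich} says that no short cluster of delays carries a fixed
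share of the power. It holds if $\phi(\ell)^2=O(1/L)$ uniformly, and it also
allows sparse profiles. Assumption~\ref{a-input} covers square QAM and $M$-PSK
for $M\ge3$. Assumption~\ref{a-ids} always holds along subsequences. Changing
$\rho$ only dilates $\mu$. Nothing is assumed about $\gamma$, so the channel may
be time invariant or may change at every symbol. We do not treat real
constellations such as BPSK, a bounded $L$, or the deterministic part of the
channel that is allowed in~\cite{hmp}.

A \emph{block of length $n$} is the transmission of $X(1),\dots,X(n)$ with all
other inputs set to zero. We write it as $Y=HX+Z$, where $H$ is restricted to an
$(n+L)N\times nT$ matrix, and we let $J$ be the set of its $nT$ scalar input
positions. Put $I_n=I(X;Y\,|\,H)/(nT)$, in nats. A \emph{profile} is a sequence
$d\in[0,1]^{\ZZ}$, with which we associate $D=\diag(d_kI_T)$.

\begin{proposition}\label{ids}
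Almost surely, $H^*H$ and all the operators $HDH^*$ are essentially self-adjoint
on the finitely supported sequences. The probability measure $\mu_L$ defined by
$\int f\,d\mu_L=T^{-1}\EE\tr f(H^*H)(0,0)$ has mean $\rho$, and its $m$th moment
is at most $m!(c\rho)^m$. The limit $\bI_L=\lim_nI_n$ exists, and
\begin{equation}\label{guard}
\frac n{n+L}\,I_n\le\bI_L\le I_n .
\end{equation}
\end{proposition}

The number $\bI_L$ is the mutual information per transmit antenna and per unit
of time of the stationary channel~\eqref{model}, since the $O(L)$ input vectors
at the two ends of a window have an entropy that does not grow with $n$.

For the scalar channel $r=X+w$ with $X\sim p$ and $w\sim\mathcal{CN}(0,1/s)$, let
$\pi_s(x|r)\propto p(x)e^{-s|r-x|^2}$ be the posterior law and $\eta_s(r)$ its
mean. Let $\si(s)=I(X;r)$ and $\sm(s)=\EE|X-\eta_s(r)|^2$. Set
\[
C(a)=\int\log(1+a\lambda)\,\mu(d\lambda),\qquad S(a)=\frac{C'(a)}{1-aC'(a)} .
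\]
The proofs use an auxiliary parameter $u\in[0,1]$. We draw independent Bernoulli
variables $\xi_j$ with mean $u$, and the receiver is given $\xi$ together with
the symbols $X_j$ for which $\xi_j=0$. The original problem is the case $u=1$.
Define
\[
U_u(a)=\sup_{s\ge0}\{u\,\si(s)-\log(1+as)\},\qquad F_u=C+U_u,\qquad
\cI_u=\min_{[0,1]}F_u ,
\]
and let $a_u$ be the largest minimizer. Then $\cI_1$ is the number $\cI$
of~\eqref{formula}.

We now describe the equalizer, for $u>0$. For a profile $d$, let
\[
Q=(I+HDH^*)^{-1},\quad \Xi=H^*QH,\quad \psi_k(d)=\frac{\EE\tr\Xi(k,k)}T,\quad
s_k(d)=\frac{\psi_k(d)}{1-d_k\psi_k(d)} .
\]
The coefficients of the equalizer depend only on the statistics of the channel,
and can be computed in advance. They are given by profiles $d^t$ supported on
$\{1,\dots,n\}$, where
\begin{equation}\label{se}
d^0_k=u,\qquad s^t_k=s_k(d^t),\qquad d^{t+1}_k=\delta_u(s^t_k),\qquad
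\delta_u(s)=\frac{u\,\sm(s)}{1-us\,\sm(s)} .
\end{equation}
Let $D^t$, $Q^t$ and $\Psi^t=\diag(\psi_k(d^t)I_T)$ be the corresponding matrices
on the block. For a position $j\in J$ at time $k$, write $s_j^t=s_k^t$ and
$\beta_j^t=us_j^t\sm(s_j^t)$. Starting from $q^0_j=(1-\xi_j)X_j$, the receiver
computes
\begin{equation}\label{ep}
r^t=q^t+(\Psi^t)^{-1}H^*Q^t(Y-Hq^t),\qquad
q^{t+1}_j=\frac{\xi_j\eta_{s_j^t}(r_j^t)+(1-\xi_j)X_j-\beta_j^tr_j^t}
{1-\beta_j^t}.
\end{equation}
Its output is the law $\widehat P_j^t=\pi_{s_j^t}(\cdot\,|r_j^t)$. Since
$H^*Q=(I+H^*HD)^{-1}H^*$, an iteration consists in solving a linear system of
bandwidth $O(LT)$. This takes $O(L^2T^2)$ operations per symbol.

From now on $n=KL$ with $K$ an integer. The first theorem says that the
recursion~\eqref{se} passes all the local minima of $F_u$. The number of
iterations does not depend on $L$.

\begin{theorem}\label{saturation}
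For every $u\in(0,1]$, $K\ge1$ and $\varepsilon>0$ there is a $t_0$ such that, for
all large $L$,
\[
d_k^t\le a_u+\varepsilon\quad\text{and}\quad s_k^t\ge S(a_u)-\varepsilon
\qquad(1\le k\le n,\ t\ge t_0).
\]
\end{theorem}

The second theorem says that this recursion describes the equalizer.

\begin{theorem}\label{evolution}
Fix $u\in(0,1]$, $K$ and $t$. Let $h(x,\xi,r,s)$ be continuous, and Lipschitz in
$r$ uniformly in $s\in[0,\rho]$. Put $\bar h(s)=\EE h(X,\xi,X+w,s)$ for the scalar
channel with SNR $s$. Then
\begin{equation}\label{se1}
\frac1{|J|}\sum_{j\in J}\Bigl(\EE h(X_j,\xi_j,r_j^t,s_j^t)-\bar h(s_j^t)\Bigr)
\xrightarrow[L\to\infty]{}0 .
\end{equation}
Moreover, the estimate $\hat x^t=q^t+D^tH^*Q^t(Y-Hq^t)$ satisfies
\begin{equation}\label{se2}
\frac1{|J|}\EE\|H(X-\hat x^t)\|^2-\frac1n\sum_{k=1}^nd_k^t\psi_k(d^t)
\xrightarrow[L\to\infty]{}0 .
\end{equation}
\end{theorem}

The two main results follow from these.

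\begin{theorem}\label{capa}
For every $\rho>0$, we have $\bI_L\to\cI$ as $L\to\infty$.
\end{theorem}

Let $P_j$ be the exact law of $X_j$ given $(Y,H)$, which is what the BCJR
algorithm computes. Write $\mathrm{KL}$ for relative entropy and $\Lim$ for
$\limsup_{K\to\infty}\limsup_{t\to\infty}\limsup_{L\to\infty}$.

\begin{theorem}\label{optimal}
For all $\rho$ outside an at most countable set, $F_1$ has a unique minimizer
$a_*$. Whenever this is so, the equalizer with $u=1$ satisfies, with
$s_*=S(a_*)$,
\[
\Lim\ \frac1{|J|}\sum_{j\in J}\EE\,\mathrm{KL}(P_j\,\|\,\widehat P_j^t)=0,
\qquad \Lim\ \frac1n\sum_{k=1}^n|s_k^t-s_*|=0 .
\]
In the same sense, the symbol error rates of the equalizer and of the symbolwise
maximum a posteriori detector both converge to the optimal error probability of
the scalar channel with SNR $s_*$. The mean square error of the equalizer and the
minimum mean square error both converge to $\sm(s_*)$.
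\end{theorem}

The guard intervals cost a fraction $1/(K+1)$ of the rate, which is arbitrarily
small. The results are asymptotic, and we give no rate of convergence in $L$.

\section{Examples}\label{examples}

Suppose first that $\gamma\equiv1$ and that $N$ and $T$ are fixed. Then $H$ is a
convolution whose frequency response has the law of $\sqrt{\rho/N}\,W$ at each
frequency, where $W$ is a standard Gaussian matrix. Hence
$C(a)=T^{-1}\EE\log\det(I+a\rho W^*W/N)$ is given by Telatar's formula. For the
scalar intersymbol interference channel we obtain
\[
\bI_L\longrightarrow\min_{0\le a\le1}\ \sup_{s\ge0}\Bigl\{\si(s)
+\int_0^\infty\log(1+a\rho\lambda)e^{-\lambda}d\lambda-\log(1+as)\Bigr\}.
\]
In this time invariant case the limit also holds for a typical impulse response.
Indeed, the gradient of $I(X;HX+Z)$ in $H$ is $2HE$, where $0\le E\le I$ is the
error covariance~\cite{pv}. The Gaussian Poincar\'e inequality then bounds the
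variance of the rate given $H$ by $O(\omega_L(1))$, which tends to zero.

Suppose next that $N/T\to\alpha$, that $T\to\infty$, and that $\sum_k|\gamma(k)|$
stays bounded. Then $\mu$ is a Marchenko--Pastur law by~\cite[Th.~2.3]{hmp} and
the remarks that end Section~2 of that paper. In this case~\eqref{formula} is the
formula of~\cite{tanaka,gv} for a flat channel.

Finally, the global minimum can be much better than the first critical point. For
a rotationally invariant matrix with spectrum $\mu$, the state evolution of EP is
$a^{t+1}=\delta_1(S(a^t))$ with $a^0=1$. If $N/T=\alpha<1$, then
$aC'(a)\le\alpha$ for reasons of rank, so that $S(a)\le2\alpha/(1-\alpha)$ for
$a\ge1/2$. Take $\alpha$ so small that $\delta_1(2\alpha/(1-\alpha))\ge1/2$. Then
$a^t\ge1/2$ for all $t$, and the output SNR never exceeds $2\alpha/(1-\alpha)$,
however large $\rho$ is. On the other hand, $C(a_1)\le F_1(0)\le\log|\cX|$ forces
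$a_1\to0$ as $\rho\to\infty$. By Lemma~\ref{potential} below, the SNR
$S(a_1)=\delta_1^{-1}(a_1)$ reached on zero-padded blocks then tends to infinity.

\section{The channel operator. Proof of Proposition~\ref{ids}}\label{operator}

For fixed $L$, the entries of $H$ at time $k$ are almost surely
$O(\sqrt{\log|k|})$. After grouping $L$ consecutive times, $H^*H$ and $HDH^*$ are
block Jacobi matrices with blocks of norm $O(\log|k|)$. The inverses of these
norms are not summable at either end, so the matrices are essentially
self-adjoint by Carleman's criterion~\cite[Ch.~VII]{ber}. We have
$\EE[H^*H](0,0)=\rho I_T$, and the moment bound is~\eqref{moments} in
Appendix~\ref{appendix}.

Put $A_n=nTI_n$. For independent inputs, revealing some of them can only increase
the information that $Y$ carries about the others. The chain rule and
stationarity thus give $A_{n+n'}\le A_n+A_{n'}$, so that $I_n$ converges to its
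infimum. Revealing the last $L$ inputs in each of $R$ consecutive periods of
length $n+L$ leaves $R$ blocks with disjoint outputs. Hence
$A_{R(n+L)}\ge RA_n$, which proves~\eqref{guard}. \qed

\medskip

We now collect the properties of $\Xi$ that will be needed. Its blocks are
$\Xi(k,k')=H_k^*QH_{k'}$, where the block column $H_k$ has finite support. Let
$C_L$ and $S_L$ be defined like $C$ and $S$, with $\mu_L$ in place of $\mu$. By
the moment bounds, $C_L$, $C_L'$ and $S_L$ converge uniformly on $[0,1]$ to $C$,
$C'$ and $S$. Write $(\tau d)_k=d_{k+1}$ and
\[
\Xi^\circ(k,k')=\Xi(k,k')-\delta_{kk'}\psi_kI_T,\qquad
\kappa_{kk'}(d)=T^{-1}\EE\|\Xi^\circ(k,k')\|_\fro^2 .
\]

\begin{lemma}\label{psi}
The functions $\psi_k$ and $\kappa_{kk'}$ are continuous for the product topology
on $[0,1]^\ZZ$. We have $\psi_{k+1}(d)=\psi_k(\tau d)$, $\psi_k(a\1)=C_L'(a)$,
$\EE\Xi^\circ=0$, and
\begin{equation}\label{ds}
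\frac{\partial s_k}{\partial d_{k'}}=-(1+d_ks_k)^2\kappa_{kk'} .
\end{equation}
The functions $\psi_k$ and $s_k$ are nonincreasing in $d$, and
$s_{\min}\le\psi_k\le s_k\le\rho$ with $s_{\min}=\rho/(1+2c^2\rho)$.
\end{lemma}

\begin{proof}
If profiles converge pointwise, the operators $HDH^*$ converge on a common core,
and their resolvents converge strongly~\cite[Th.~VIII.25]{rs}. Continuity follows
by dominated convergence, since $\|Q\|\le1$. The shift property is stationarity.
For a finitely supported $d$,
\begin{equation}\label{Gamma}
D^{1/2}\,\Xi\,D^{1/2}=\Gamma(I+\Gamma)^{-1},\qquad\Gamma=D^{1/2}H^*HD^{1/2}.
\end{equation}
Letting $d$ increase to $a\1$ gives
$\psi_k(a\1)=\int\lambda(1+a\lambda)^{-1}\mu_L(d\lambda)=C_L'(a)$.

The law of $H$ is unchanged when all its blocks are multiplied on the right by one
unitary matrix, and when $H$ is conjugated by $\diag(e^{\imath\theta k})$. These
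operations commute with $D$. The first shows that $\EE\Xi(k,k)$ is scalar, and the
second that $\EE\Xi(k,k')=0$ for $k\ne k'$.

If $A$ is the value of $\Xi(k,k)$ at $d_k=0$, then $\Xi(k,k)=A(I+d_kA)^{-1}$, so
that $d_k\psi_k<1$. The resolvent identity gives
$\partial\psi_k/\partial d_{k'}=-T^{-1}\EE\|\Xi(k,k')\|_\fro^2
=-\kappa_{kk'}-\delta_{kk'}\psi_k^2$. Differentiating $1/s_k=1/\psi_k-d_k$
gives~\eqref{ds}. Monotonicity follows, and with it $s_k\le s_k(0)=\rho$ and
$\psi_k\ge C_L'(1)\ge\rho^2/\int\lambda(1+\lambda)\,\mu_L(d\lambda)\ge s_{\min}$.
\end{proof}

A consequence of the continuity is that, for fixed $L$,
\begin{equation}\label{bulk}
\frac1m\sum_{k=1}^m\psi_k(a\1_{[1,m]})\xrightarrow[m\to\infty]{}C_L'(a).
\end{equation}
The next lemma is the only place where Assumption~\ref{a-rich} is used. It is
proved in Appendix~\ref{appendix}.

\begin{lemma}\label{diffuse}
Fix $d_{\min}>0$.
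\begin{itemize}
\item[i)] Let $d$ be supported on a finite block and take its values there in
$[d_{\min},1]$. Then $\EE\max_{j\in J}|\Xi^\circ_{ij}|^2\to0$ as $L\to\infty$,
uniformly in $d$ and in $i\in J$.
\item[ii)] Let $\vartheta_L(h)$ be the supremum of
$\sum_{k'\in\cW}\kappa_{kk'}(d)$ over $d\in[d_{\min},1]^\ZZ$, over $k$, and over
the intervals $\cW$ of $h$ integers. Then
$\lim_{\varepsilon\downarrow0}\limsup_L\vartheta_L(\lceil\varepsilon L\rceil)=0$.
\end{itemize}
\end{lemma}

The last lemma computes the effect of moving a front by one step.

\begin{lemma}\label{shift}
Let $b$ be a profile equal to $a_-$ for $k\le0$ and to $a_+$ for $k\ge n$. Put
$b(v)=(1-v)b+v\tau b$. Then
\[
\sum_{k=0}^{n-1}(b_{k+1}-b_k)\int_0^1\psi_k(b(v))\,dv=C_L(a_+)-C_L(a_-).
\]
\end{lemma}

\begin{proof}
For a finitely supported $d$, let $\Phi(d)=T^{-1}\EE\log\det(I+HDH^*)$. Then
$\partial\Phi/\partial d_k=\psi_k$. By continuity and stationarity, the left hand
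side is the limit as $m\to\infty$ of
\[
\Phi\bigl((\tau b)\1_{[-m,m]}\bigr)-\Phi(b\1_{[-m,m]})
=\Phi(b\1_{[-m+1,m+1]})-\Phi(b\1_{[-m,m]}).
\]
This is the gain in $\Phi$ from adding the site $m+1$ to $b\1_{[-m+1,m]}$, minus
the gain from adding the site $-m$. The first gain is the integral of
$\psi_{m+1}$ over $d_{m+1}\in[0,a_+]$. By continuity it converges, and its limit is
the same as for the constant profile $a_+$. Taking Ces\`aro means, this limit is
$\lim_m\Phi(a_+\1_{[1,m]})/m$, which equals $C_L(a_+)$ by~\eqref{bulk}. In the same
way the second gain tends to $C_L(a_-)$.
\end{proof}

\section{Proof of Theorem~\ref{saturation}}\label{prf-sat}

\subsection{The potential}

We recall from~\cite{gsv,pp} that $\si'=\sm$, that $\sm(s)\le1/(1+s)$, and that
$-\sm'=\EE[v^2+|\tilde v|^2]$. Here $v(r)$ and $\tilde v(r)$ are the posterior
expectations of $|X-\eta_s(r)|^2$ and of $(X-\eta_s(r))^2$. For a finite
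constellation and $s>0$, the function $v$ is positive and tends to zero along some
ray. It is therefore not constant, and $-\sm'>\sm^2$. Hence
$1/\delta_u=1/(u\sm)-s$ is strictly increasing. As $\sm$ decays exponentially,
$\delta_u$ decreases from $u$ to $0$. Let $\sigma_u$ be its inverse on $(0,u]$,
extended by zero on $[u,1]$.

\begin{lemma}\label{potential}
Let $u\in(0,1]$.
\begin{itemize}
\item[i)] For $a>0$, we have $U_u'(a)=-\sigma_u(a)/(1+a\sigma_u(a))$. Every
minimizer $a$ of $F_u$ lies in $[\delta_u(\rho),u)$ and satisfies
$\sigma_u(a)=S(a)$.
\item[ii)] $\cI_u=\int_0^u\si(S(a_v))\,dv$.
\item[iii)] As a function of $\rho$, $\cI$ is concave and vanishes at $0^+$. At
each point where it is differentiable, $F_1$ has a unique minimizer and
$\rho\,\partial_\rho\cI=a_1C'(a_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $u\si(s)-\log(1+as)$ in $s$ has the sign of $\delta_u(s)-a$. So
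the unique maximizer is $\sigma_u(a)$, which gives $U_u'$. Since $C'=S/(1+aS)$,
the derivative $F_u'$ has the sign of $S-\sigma_u$. We have $0<S\le\rho$, and
$F_u$ is continuous at $0$. This proves \emph{i)}.

The function $v\mapsto\cI_v$ is Lipschitz because $\si$ is bounded, and
$\cI_0=0$. The function $v\mapsto F_v(a_u)$ lies above it, touches it at $v=u$, and
has there the derivative $\si(\sigma_u(a_u))=\si(S(a_u))$. This proves \emph{ii)}.

For fixed $a$, the value $F_1(a)$ is concave in $\rho$, with
$\rho\,\partial_\rho F_1(a)=aC'(a)$. Also $0\le\cI\le C(1)\le\rho$. At a point of
differentiability, the same touching argument gives
$\rho\,\partial_\rho\cI=aC'(a)$ for every minimizer $a$. As $aC'(a)$ is strictly
increasing in $a$, the minimizer is unique.
\end{proof}

\subsection{The moving front}

By Lemma~\ref{psi}, the map $d^t\mapsto d^{t+1}$ preserves order. Since
$d^1\le d^0$, the profiles decrease with $t$. On the block they stay above
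$d_{\min}=\delta_u(\rho)$. We compare them with profiles $b^t$ on all of $\ZZ$. Let
$b^t_k=a_u$ for $k\le0$ and all $t$, let $b_k^0=u$ for $k\ge1$, and define
\[
b_k^{t+1}=\max\{a_u,\ \delta_u(z_k^t)\}\quad(1\le k\le n),\qquad
b_k^{t+1}=b_n^{t+1}\quad(k>n),\qquad z_k^t=s_k(b^t).
\]
If $b$ is nondecreasing in $k$, then $s_{k+1}(b)=s_k(\tau b)\le s_k(b)$. It follows
by induction that $b_k^t$ is nondecreasing in $k$ and nonincreasing in $t$, and
that $d^t\le b^t$. The numbers $z_k^t$ are monotone in the opposite directions. We
have to bound $b_n^t$.

We first find a time at which $z$ hardly moves. Fix $\varepsilon'>0$ and put
$h=\lceil\varepsilon'L\rceil$ and $R=\lceil K/\varepsilon'\rceil$. Integrate
\eqref{ds} along the segment from $b^t$ to $\tau^hb^t$. Each increment
$b^t_{i+1}-b^t_i$ enters $(\tau^hb^t-b^t)_{k'}$ for $h$ consecutive values of $k'$,
and the sum of the increments is at most one. Therefore
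\[
0\le z_k^t-z_{k+h}^t\le(1+\rho)^2\vartheta_L(h)\qquad\text{for all }k,t .
\]
The nonnegative numbers $z_k^t-z_k^{t-1}$, summed over $t\ge1$ and over the grid
$k\in\{0,h,\dots,Rh\}$, add up to at most $(R+1)\rho$. Given $t_0$, there is thus
a time $1\le t\le t_0$ at which all of them are at most $(R+1)\rho/t_0$. For
$0\le k<n$, let $k_0$ be the grid point with $k_0\le k<k_0+h$. At this time $t$,
\begin{equation}\label{slow}
z_k^t-z_{k+1}^{t-1}\le z_{k_0}^t-z_{k_0+h}^{t-1}\le
\frac{(R+1)\rho}{t_0}+(1+\rho)^2\vartheta_L(h)=:\varepsilon'' .
\end{equation}

Now apply Lemma~\ref{shift} to $b=b^t$. Consider an index $k$ with
$b_{k+1}>b_k$, and let $a=b_k(v)\in[b_k,b_{k+1}]$. Since $b_{k+1}>a_u$, we have
$a\le b_{k+1}=\delta_u(z_{k+1}^{t-1})$, that is, $z_{k+1}^{t-1}\le\sigma_u(a)$.
Since $b(v)\ge b$, Inequality~\eqref{slow} gives
$s_k(b(v))\le z_k^t\le\sigma_u(a)+\varepsilon''$. The map $s\mapsto s/(1+as)$ is
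increasing and $1$-Lipschitz, so that
\[
\psi_k(b(v))=\frac{s_k(b(v))}{1+as_k(b(v))}\le-U_u'(a)+\varepsilon'' .
\]
Integrating over $v$ and summing over $k$, we get
\[
C_L(b_n^t)+U_u(b_n^t)\le C_L(a_u)+U_u(a_u)+\varepsilon'' .
\]
We can make $\varepsilon''$ as small as we wish for all large $L$, by choosing
first $\varepsilon'$ and then $t_0$. Recall that $C_L\to C$ uniformly and that
$a_u$ is the largest minimizer of the continuous function $F_u$. It follows that
$b_n^t\le a_u+\varepsilon$. Hence $d^{t'}\le(a_u+\varepsilon)\1$ for all
$t'\ge t_0$, and $s_k^{t'}\ge S_L(a_u+\varepsilon)$ when $\varepsilon$ is small.
Since $S_L\to S$ and $S$ is continuous, the theorem follows by decreasing
$\varepsilon$. \qed

\section{Proofs of Theorems~\ref{evolution}, \ref{capa} and~\ref{optimal}}
\label{prf-main}

\subsection{Tensor inequalities and Gaussian tools}

Let $f$ be a tensor with at least two slots. Splitting the slots into two nonempty
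groups turns $f$ into a matrix. We denote by $[f]$ the largest spectral norm of
these matrices, and by $\|f\|$ the Euclidean norm. If some but not all of the slots
of $f$ are contracted with slots of a tensor $f'$, the result has Euclidean norm at
most $[f]\,\|f'\|$. Any contraction of $f$ with $f'$ has norm at most
$\|f\|\,\|f'\|$.

A \emph{field} is a family $f=(f_j)_{j\in J}$ of tensors of the same order
$m\ge1$. We regard it as a tensor with $m+1$ slots, one of which carries the index
$j$, and we define $[f]$ accordingly. Thus $\|\sum_ja_jf_j\|\le[f]\,\|a\|_2$. For a
matrix $M$ acting on the index $j$, we have $[Mf]\le\|M\|\,[f]$.

\begin{lemma}\label{tensor}
For two fields $f,f'$ and a vector $a\in\CC^J$,
\[
\Bigl[\sum_ja_j\,f_j\otimes f_j'\Bigr]\le\|a\|_\infty[f]\,[f'],\qquad
\bigl[(f_j\otimes f_j')_{j\in J}\bigr]\le[f]\,[f'].
\]
\end{lemma}

\begin{proof}
Call the two groups of slots inputs and outputs. Exchanging $f$ and $f'$ if
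necessary, we may assume that $f$ has an input and that $f'$ has an output. The
matrix of the first tensor is then a product of three operators, each tensored with
an identity. The first is $f$, acting from its inputs to its outputs and the index
$j$. The second is $\diag(a)$. The third is $f'$, acting from its inputs and the
index $j$ to its outputs. This gives the first bound.

For the second bound, apply the first with $a=\1$ to the fields
$(\epsilon_j\otimes f_j)_j$ and $f'$, where $(\epsilon_j)$ is the canonical basis
of $\CC^J$. It suffices to check that $[(\epsilon_j\otimes f_j)_j]\le[f]$. If the
two copies of $j$ are in the same group, the matrix is one of those of $f$, padded
with zeros. Otherwise it is block diagonal, with blocks of norm at most
$\|f_j\|\le[f]$.
\end{proof}

Let $(g_i)$ be a standard real Gaussian vector. For a complex tensor $f$ of order
$m$, let $\chi(f)=\sum f_{i_1\dots i_m}:\!g_{i_1}\cdots g_{i_m}\!:$ be the
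associated element of the $m$th Wiener chaos. We use the following standard
facts~\cite{janson}. Chaoses of different orders are orthogonal, and
$\EE|\chi(f)|^2\le m!\|f\|^2$. On polynomials of bounded degree, all the $L^q$
norms with $q<\infty$ are equivalent, uniformly in the dimension. The product
$\chi(f)\chi(f')$ is the sum, over the partial matchings between the slots of $f$
and those of $f'$, of $\chi$ applied to the contracted tensor. The Wick product is
defined by $\chi(f)\diamond\chi(f')=\chi(f\otimes f')$ and bilinearity.

Say that a sequence of random variables $V=\sum_{m=1}^{m_0}\chi(f_m)$, with $m_0$
fixed and $f_m$ of order $m$, is \emph{flat} if the norms $\|f_m\|$ are bounded and
$[f_m]\to0$ for each $m\ge2$. Let $\mathrm{He}_\nu$ be the monic Hermite polynomial
with multi-index $\nu$.

\begin{lemma}\label{wick}
Let $\zeta$ be a real random vector of fixed dimension whose coordinates are flat
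and whose covariance tends to the identity. Then
$\mathrm{He}_\nu(\zeta)-\zeta^{\diamond\nu}\to0$ in $L^2$ for every $\nu$, and
$\zeta$ converges in law, with all its moments, to a standard Gaussian vector.
\end{lemma}

\begin{proof}
For flat $V,V_1,\dots,V_m$, we claim that
\begin{equation}\label{rule}
V\cdot(V_1\diamond\cdots\diamond V_m)=V\diamond V_1\diamond\cdots\diamond V_m
+\sum_{l=1}^m\EE[VV_l]\mathop{\diamond}_{l'\ne l}V_{l'}+o(1)\quad\text{in }L^2 .
\end{equation}
By linearity we may take $V=\chi(f)$ and $V_l=\chi(f_l)$. In the product formula,
the empty matching gives the first term. The matchings of all the slots of $f$ with
all the slots of a single $f_l$ give the sum. In any other matching, there is an
$f_l$ such that the pairs joining $f$ to $f_l$ use a nonempty proper subset of the
slots of $f$, or of those of $f_l$. Contracting these pairs first produces a factor
$[f]$ or $[f_l]$. This proves~\eqref{rule}.

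Identity~\eqref{rule} is the recurrence of the Hermite polynomials, up to errors
that vanish in every $L^q$. The first assertion follows by induction on $|\nu|$.
It implies that $\EE\,\mathrm{He}_\nu(\zeta)\to0$ for $\nu\ne0$, which is the
convergence of the moments.
\end{proof}

\subsection{The error of the equalizer. Proof of Theorem~\ref{evolution}}

On the block we have $d^t_k\ge\delta_u(\rho)$ and $\psi_k\ge s_{\min}$. So the
matrices $\Xi$, $QH$ and $\Psi^{-1}$ are bounded in norm, uniformly in $H$ and $L$.
By Lemma~\ref{diffuse}-\emph{i)},
\begin{equation}\label{rows}
\frac1{|J|}\sum_{i\in J}\max_{j\in J}|\Xi^\circ_{ij}|^2\longrightarrow0
\end{equation}
in probability, for each of the profiles $d^0,\dots,d^t$. By bounded convergence,
it is enough to work with a deterministic sequence of matrices $H$
satisfying~\eqref{rows}. Until the last step, expectations refer to $(X,\xi,Z)$
only. We realize $(X_j,\xi_j)$ as a step function of a standard real Gaussian
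variable $g_j$. The chaoses are those generated by the $g_j$ and by the real and
imaginary parts of $\sqrt2Z$.

\paragraph{The recursion for the errors.}
Put $e^t=X-q^t$ and $w^t=r^t-X$. Omitting the index $t$ on the matrices,
\eqref{ep} becomes
\begin{equation}\label{errors}
w^t=Me^t+BZ,\qquad e_j^{t+1}=\varphi_{s_j^t}(g_j,w_j^t),\qquad
M=\Psi^{-1}\Xi^\circ,\quad B=\Psi^{-1}H^*Q,
\end{equation}
where
\[
\varphi_s(g,w)=\frac{\xi\bigl(X-\eta_s(X+w)\bigr)+\beta w}{1-\beta},\qquad
\beta=us\,\sm(s).
\]
The function $\varphi_s$ is Lipschitz in $w$, uniformly in $s\le\rho$. The initial
error is $e^0_j=\xi_jX_j$. From $\Xi D\Xi+H^*Q^2H=\Xi$ we obtain
\begin{equation}\label{cov}
MDM^*+BB^*=\diag(1/s_j)+\Psi^{-1}\Xi^\circ\Psi^{-1}-MD-DM^* .
\end{equation}
In the scalar channel, $X-\eta_s(r)$ is orthogonal to $r$, so that
$\EE[(X-\eta_s(r))\bar w]=-\sm(s)$. Using also Assumption~\ref{a-input}, we find
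that for $w\sim\mathcal{CN}(0,1/s)$ independent of $g$,
\begin{equation}\label{orth}
\EE\varphi_s=\EE\varphi_sw=\EE\varphi_s\bar w=\EE\varphi_s^2=0,\qquad
\EE|\varphi_s|^2=\delta_u(s).
\end{equation}

\paragraph{A polynomial model.}
Fix $\varepsilon>0$. Expand $\varphi_s$ in Hermite polynomials of the standard
Gaussian vector $\zeta=(g,\sqrt{2s}\,\Re w,\sqrt{2s}\,\Im w)$. By~\eqref{orth}
there is no constant term and no term linear in $w$. By Dini's theorem, the
expansion converges in $L^2$ uniformly in $s\in[s_{\min},\rho]$. Truncate it at a
high degree, and apply to its values a real linear map of $\CC$, close to the
identity, that restores the second moments. This gives polynomials
\[
\Pi_s(\zeta)=\alpha(s)g+\sum_{2\le|\nu|\le m_0}c_\nu(s)\mathrm{He}_\nu(\zeta)
\]
with bounded coefficients, such that $\EE|\Pi_s-\varphi_s|^2\le\varepsilon^2$,
$\EE|\Pi_s|^2=\delta_u(s)$ and $\EE\Pi_s^2=0$. Approximate $e_j^0$ in the same way
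by a polynomial $\tilde e_j^0$ in $g_j$, with variance $u$. Then define
\[
\tilde w^t=M\tilde e^t+BZ,\qquad
\tilde e_j^{t+1}=\alpha(s_j^t)g_j+\sum_{2\le|\nu|\le m_0}c_\nu(s_j^t)\,
\zeta_j^{\diamond\nu},
\]
where $\zeta_j=\bigl(g_j,(2s_j^t)^{1/2}\Re\tilde w_j^t,
(2s_j^t)^{1/2}\Im\tilde w_j^t\bigr)$. We prove the following two properties by
induction on $t$. The bounds may depend on $t$ and $\varepsilon$, but not on $L$.
\begin{itemize}
\item[(A)] $\tilde e_j^t=\alpha_jg_j+y_j$, where the $\alpha_j$ are bounded and
$y_j$ is a sum of a bounded number of terms $\chi(f_j\otimes f_j')$. Here $f$ and
$f'$ are fields of bounded order, with $[f]$ and $[f']$ bounded.
\item[(B)] $\|\EE\tilde e^t(\tilde e^t)^*-D^t\|_\fro^2
+\|\EE\tilde e^t(\tilde e^t)^{\mathsf T}\|_\fro^2=o(|J|)$.
\end{itemize}
Both hold for $t=0$. Assume them for $t$. By Lemma~\ref{tensor}, the chaos kernels
of $\tilde e^t$ form bounded fields. So do those of $\tilde w^t$, and those of its
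real and imaginary parts. A Wick monomial of degree at least two is made of tensor
products of at least two such fields. Property (A) for $t+1$ follows from
Lemma~\ref{tensor}.

\paragraph{Gaussian behavior of most coordinates.}
By (A), the vectors $\tilde e^t$ and $Z$ are uncorrelated. By (B), the covariance
of $\tilde w^t$ differs from~\eqref{cov} by a matrix whose squared Frobenius norm
is $o(|J|)$. The matrix $\EE\tilde w^t(\tilde w^t)^{\mathsf T}$ is small in the
same sense. In view of~\eqref{rows}, there is a set $J_0$ with
$|J\setminus J_0|=o(|J|)$ such that
\[
\max_{i\in J_0}\max_{j\in J}\Bigl(|M_{ij}|
+\bigl|\EE\tilde w_i^t\overline{\tilde w_j^t}-\delta_{ij}/s_i^t\bigr|
+\bigl|\EE\tilde w_i^t\tilde w_j^t\bigr|\Bigr)\longrightarrow0 .
\]
The kernels of order at least two of $\tilde w_i^t$ are sums of tensors
$\sum_jM_{ij}f_j\otimes f_j'$. Lemma~\ref{tensor} shows that $\tilde w_i^t$ is flat
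for any choice of $i\in J_0$. Moreover $\EE\tilde w_i^tg_j=M_{ij}\alpha_j\to0$ for
all $j$. So Lemma~\ref{wick} applies to $(\zeta_i,\zeta_j)\in\RR^6$, for any
sequences of distinct indices $i,j\in J_0$. As these sequences are arbitrary, its
conclusions are uniform. Thus $\tilde e_i^{t+1}-\Pi_{s_i^t}(\zeta_i)\to0$ in $L^2$,
and the entries indexed by $J_0\times J_0$ of the two matrices in (B), at time
$t+1$, tend uniformly to zero.

\paragraph{Proof of (B) at time $t+1$.}
Let $E$ be either of these two matrices. Its spectral norm is bounded by (A), so
the rows and columns outside $J_0$ contribute $o(|J|)$ to $\|E\|_\fro^2$. So does
the diagonal. It remains to show that $\sum_ja_jE_{ij}\to0$, uniformly in
$i\in J_0$ and in the unit vectors $a$ supported on $J_0\setminus\{i\}$.

Fix $\theta>0$. At most $\theta^{-2}$ coordinates of $a$ exceed $\theta$ in
modulus, and their contribution tends to zero by the previous step. Let $a'$ be the
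rest of $a$. For $j\ne i$, the entry $E_{ij}$ equals $\EE y_i\bar y_j$ or
$\EE y_iy_j$, with $y$ as in (A) at time $t+1$. By Lemma~\ref{tensor}, each kernel
$f''$ of $\sum_ja_j'y_j$ or of $\sum_ja'_j\bar y_j$ satisfies $[f'']=O(\theta)$.
The kernels of $y_i$ are products $f_i\otimes f_i'$, and a complete contraction of
such a product with $f''$ is at most $[f'']\,\|f_i\|\,\|f_i'\|$ in modulus. Hence
$\sum_ja'_jE_{ij}=O(\theta)$. Letting $\theta\to0$ completes the induction.

\paragraph{Return to the equalizer.}
For a random vector $x$, write $|x|_*=\limsup_L(\EE\|x\|^2/|J|)^{1/2}$. For
$j\in J_0$ the vector $\zeta_j$ is asymptotically standard Gaussian, and for all
$j$ its moments are bounded. The function $\varphi_s$ is continuous except at
finitely many values of $g$. Therefore the vector with coordinates
$\varphi_{s_j^t}(g_j,\tilde w_j^t)-\tilde e_j^{t+1}$ has seminorm at most
$\varepsilon$. By~\eqref{errors},
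\[
|w^t-\tilde w^t|_*\le C_0|e^t-\tilde e^t|_*,\qquad
|e^{t+1}-\tilde e^{t+1}|_*\le C_0|w^t-\tilde w^t|_*+\varepsilon ,
\]
where $C_0$ does not depend on $\varepsilon$. Thus $|e^t-\tilde e^t|_*$ and
$|w^t-\tilde w^t|_*$ are $O(\varepsilon)$ for fixed $t$. The
convergence~\eqref{se1} holds with $X_j+\tilde w_j^t$ in place of $r_j^t$, and it
follows for $r_j^t$ by letting $\varepsilon\to0$.

Finally, $H(X-\hat x^t)=QHe^t-(I-Q)Z$. With $\tilde e^t$ in place of $e^t$,
Property (B) shows that the mean square norm of this vector is
\[
\tr\bigl(QHDH^*Q+(I-Q)^2\bigr)+o(|J|)=\tr(I-Q)+o(|J|)=\tr(D\Xi)+o(|J|).
\]
Letting $\varepsilon\to0$ and averaging over $H$ gives~\eqref{se2}. \qed

\subsection{The two bounds on the mutual information. Proof of Theorem~\ref{capa}}

We start with the upper bound, for which $u=1$. The quantity
$\sum_kd_k\psi_k(d)=T^{-1}\EE\tr(I-Q)$ is nondecreasing in $d$. It is additive over
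blocks separated by $L$ zeros. If $d\le a\1_{[1,n]}$, we can thus compare $R$
separated copies of $d$ with $a\1_{[1,R(n+L)]}$. Letting $R\to\infty$ and
using~\eqref{bulk}, we get
\[
\frac1n\sum_{k=1}^nd_k\psi_k(d)\le(1+K^{-1})\,aC_L'(a).
\]
The relation between mutual information and mean square error~\cite{gsv} gives
\[
\rho\,\partial_\rho I_n=\frac1{|J|}\EE\bigl\|H(X-\EE[X|Y,H])\bigr\|^2
\le\frac1{|J|}\EE\|H(X-\hat x^t)\|^2 .
\]
By~\eqref{se2} and Theorem~\ref{saturation}, we have
$\limsup_L\rho\,\partial_\rho I_n\le(1+K^{-1})a_1C'(a_1)$ for every $\rho$. Since
$0\le\partial_\rho I_n\le1$, Fatou's lemma and Lemma~\ref{potential}-\emph{iii)}
yield
\begin{equation}\label{upper}
\limsup_LI_n\le(1+K^{-1})\,\cI .
\end{equation}

We turn to the lower bound. Let $O=\{j:\xi_j=0\}$ be the set of revealed
positions, and let $G(u)=|J|^{-1}I(X;Y\,|\,H,\xi,X_O)$. This is a polynomial in
$u$, with $G(0)=0$ and $G(1)=I_n$. Differentiating the Bernoulli weights and using
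the chain rule, we obtain
\begin{equation}\label{exit}
G'(u)=\frac1{|J|}\sum_{j\in J}I\bigl(X_j;Y\,|\,H,\xi,X_{O\setminus\{j\}}\bigr).
\end{equation}
On the event $\xi_j=1$, the law $\widehat P_j^t$ is computed from $Y$ and from the
conditioning variables in~\eqref{exit}, which are independent of $X_j$. The
nonnegativity of relative entropy gives
\[
uG'(u)\ge\frac1{|J|}\sum_{j\in J}\EE\Bigl[\xi_j\log
\frac{\pi_{s_j^t}(X_j|r_j^t)}{p(X_j)}\Bigr].
\]
The function $\log\pi_s(x|r)$ is Lipschitz in $r$. By~\eqref{se1}, the right hand
side is $un^{-1}\sum_k\si(s_k^t)+o(1)$. Theorem~\ref{saturation} now gives
$\liminf_LG'(u)\ge\si(S(a_u))$. By Fatou's lemma and
Lemma~\ref{potential}-\emph{ii)},
\begin{equation}\label{lower}
\liminf_LG(u)\ge\cI_u,\qquad0\le u\le1 .
\end{equation}
Combining~\eqref{guard}, \eqref{upper} and~\eqref{lower}, we find that
\[
\frac K{K+1}\,\cI\le\liminf_L\bI_L\le\limsup_L\bI_L\le\frac{K+1}K\,\cI
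\]
for every $K$. The theorem follows. \qed

\subsection{End of the proof of Theorem~\ref{optimal}}

A concave function is differentiable outside a countable set, so the first
assertion follows from Lemma~\ref{potential}-\emph{iii)}. Assume that $a_*$ is the
only minimizer of $F_1$. Since $F_v\to F_1$ uniformly as $v\uparrow1$, we have
$a_v\to a_*$.

Revealing more symbols increases each term of~\eqref{exit}, so $G$ is concave.
Hence $G'(1)\le(G(1)-G(u))/(1-u)$ for $u<1$. By~\eqref{upper}, \eqref{lower} and
Lemma~\ref{potential}-\emph{ii)},
\[
\limsup_LG'(1)\le\frac{\cI}{K(1-u)}+\frac1{1-u}\int_u^1\si(S(a_v))\,dv .
\]
Letting $K\to\infty$ and then $u\uparrow1$, we obtain
$\limsup_K\limsup_LG'(1)\le\si(s_*)$.

Now $G'(1)=|J|^{-1}\sum_jI(X_j;Y|H)$. For the equalizer with $u=1$,
Equation~\eqref{se1} therefore gives
\[
0\le\frac1{|J|}\sum_{j\in J}\EE\,\mathrm{KL}(P_j\,\|\,\widehat P_j^t)
=G'(1)-\frac1n\sum_{k=1}^n\si(s_k^t)+o(1).
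\]
By Theorem~\ref{saturation}, all the $s_k^t$ exceed $s_*-\varepsilon$ when $t$ and
$L$ are large. So the right hand side vanishes in the limit $\Lim$, which is the
first convergence. The same display shows that the average of the $\si(s_k^t)$ is
asymptotically at most $\si(s_*)$. Since $\si'\ge\sm(\rho)>0$ on $[0,\rho]$, the
second convergence follows.

By Pinsker's inequality, the average total variation distance between $P_j$ and
$\widehat P_j^t$ tends to zero. Consider a bounded loss, and let $h(r,s)$ be the
least expected loss under $\pi_s(\cdot|r)$. This function is Lipschitz in $r$. Up
to a vanishing error, the Bayes risk and the risk of the decision based on
$\widehat P_j^t$ both have the average $|J|^{-1}\sum_j\EE h(r_j^t,s_j^t)$.
By~\eqref{se1} and the second convergence, this average tends to the scalar Bayes
risk $\bar h(s_*)$. The symbol error and the squared error on the convex hull of
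$\cX$ are such losses. \qed

\appendix

\section{Proof of Lemma~\ref{diffuse}}\label{appendix}

Let $d$ be a finitely supported profile and let $\Gamma$ be as in~\eqref{Gamma}. A
block of $\Gamma^m$ is a sum over paths of $2m$ steps, which use $H^*$ and $H$ in
turn. A path is determined by its starting time, its lags and its antenna indices.
It carries a product of values of $d$ and of their square roots, which is at most
one.

Apply Wick's formula to $T^{-1}\EE\tr\Gamma^m(k,k)$. There are $m!$ pairings. The
two steps of a pair have the same lag $\ell$ and contribute at most
$\rho\phi(\ell)^2/N$ in modulus, because $|\gamma|\le1$. As for the moments of a
complex Wishart matrix, the free antenna indices contribute $N^xT^y$, with
$x,y\ge1$ and $x+y\le m+1$. Since $N^{x-m}T^{y-1}\le c^m$, we get
\begin{equation}\label{moments}
T^{-1}\EE\tr\Gamma^m(k,k)\le m!\,(c\rho)^m .
\end{equation}
Taking $d=1$ on a large interval gives the moment bound of Proposition~\ref{ids}.

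Now expand $T^{-1}\EE\tr\Gamma^m(k,k')\Gamma^m(k',k)$ in the same way. The pairings
in which no pair joins the two factors add up to
$T^{-1}\|\EE\Gamma^m(k,k')\|_\fro^2$. Consider any other pairing. A pair inside the
first factor produces no net displacement in time. So $k'-k$ is a signed sum of the
lags of the joining pairs. Let $k'$ run over an interval $\cW$, and fix all the
lags except that of one joining pair. This last lag is confined to an interval of
$|\cW|$ integers. Therefore
\begin{equation}\label{variance}
\sum_{k'\in\cW}T^{-1}\EE\|\Gamma^m(k,k')-\EE\Gamma^m(k,k')\|_\fro^2
\le(2m)!\,(c\rho)^{2m}\,\omega_L(|\cW|).
\end{equation}

We pass from polynomials to $f(\lambda)=\lambda/(1+\lambda)$. The probability
measures on $[0,\infty)$ whose $m$th moments are at most $m!(c\rho)^m$ form a
weakly compact set. Each of them has an exponential moment, so polynomials are
dense in its $L^2$ space. For a polynomial $P$, the integral of $(f-P)^2$ is
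continuous on this set. Given $\varepsilon>0$, there is thus a finite list of
polynomials such that each of these measures satisfies
$\int(f-P)^2\le\varepsilon^2$ for some $P$ in the list. By~\eqref{moments}, this
applies to the mean spectral measure of $\Gamma$ at time $k$. So for each $L$, $d$
and $k$, some $P$ in the list satisfies
\begin{equation}\label{remainder}
\sum_{k'}T^{-1}\EE\|(f-P)(\Gamma)(k,k')\|_\fro^2\le\varepsilon^2 .
\end{equation}
Centering does not increase the left hand side. On the support of $d$ we have
$\Xi^\circ=D^{-1/2}(f(\Gamma)-\EE f(\Gamma))D^{-1/2}$. Hence, by~\eqref{variance}
and~\eqref{remainder},
\[
\sum_{k'\in\cW}\kappa_{kk'}\le2d_{\min}^{-2}\bigl(\varepsilon^2
+C_\varepsilon\,\omega_L(|\cW|)\bigr)
\]
whenever $d\ge d_{\min}$ on $\cW\cup\{k\}$. By continuity, this extends to
$d\in[d_{\min},1]^\ZZ$. Item \emph{ii)} follows from Assumption~\ref{a-rich}.

For \emph{i)}, fix a position $i$ at time $k$ and put $V=P(\Gamma)-\EE P(\Gamma)$.
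The transmit antennas are exchangeable, so~\eqref{variance} and~\eqref{remainder}
also hold for the single row $i$, without the factor $T^{-1}$. Thus
$\max_j\EE|V_{ij}|^2\le C_\varepsilon\omega_L(1)$ and
$\sum_j\EE|V_{ij}|^2\le C_\varepsilon$. The $V_{ij}$ are Gaussian polynomials of
bounded degree, so their $L^4$ and $L^2$ norms are comparable. Therefore
\[
\EE\max_j|V_{ij}|^2\le\Bigl(\sum_j\EE|V_{ij}|^4\Bigr)^{1/2}
\le C'_\varepsilon\,\omega_L(1)^{1/2}.
\]
Adding the remainder, we get $\EE\max_j|\Xi^\circ_{ij}|^2\le
2d_{\min}^{-2}(\varepsilon^2+C'_\varepsilon\omega_L(1)^{1/2})$. Since
$\omega_L(1)\to0$ and $\varepsilon$ is arbitrary, Item \emph{i)} is proved. \qed

\end{document}
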